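# A short proof of uniqueness for third-order nonlinear perturbations of the biharmonic operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharyya, Krupchyk, Sahoo and Uhlmann proved that the Dirichlet-to-Neumann map determines a holomorphic nonlinear third-order perturbation of $\Delta^2$. We give a short proof using only the solvability of the linear Dirichlet problem, the contraction principle, Green's formula and the injectivity of the Fourier transform. The test functions are two harmonic exponentials and a polynomial of degree at most three. The proof covers Hölder coefficients in every dimension $n\ge2$, with no assumption on their boundary values. A separate final section extends the result to polyharmonic operators with partial data.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded open set with $C^\infty$ boundary and outer unit normal $\nu$, and let $0<\alpha<1$. Functions are complex valued. Consider

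$$
\Delta^2u+N(u)=0\ \text{ in }\Omega,\qquad (u,\partial_\nu u)|_{\partial\Omega}=(f,g), \tag{1}
$$

where

$$
N(u)=\sum_{j=1}^3\sum_{i_1,\dots,i_j=1}^n A^{(j)}_{i_1\dots i_j}(x,u)\,D^j_{i_1\dots i_j}u+q(x,u).
$$

Here $D^j_{i_1\dots i_j}=i^{-j}\partial_{x_{i_1}}\cdots\partial_{x_{i_j}}$, and $A^{(j)}$ is a symmetric $j$-tensor. We assume:

**(H)** The maps $z\mapsto A^{(j)}_{i_1\dots i_j}(\cdot,z)$ and $z\mapsto q(\cdot,z)$ are entire with values in $C^{0,\alpha}(\overline\Omega)$. Moreover $A^{(j)}(x,0)=0$ and $q(x,0)=\partial_zq(x,0)=0$.

For small $(f,g)\in C^{4,\alpha}(\partial\Omega)\times C^{3,\alpha}(\partial\Omega)$, problem (1) has a unique small solution $u\in C^{4,\alpha}(\overline\Omega)$, as we reprove below. The Dirichlet-to-Neumann map is

$$
\Lambda_N(f,g)=(\partial_\nu^2u,\partial_\nu^3u)|_{\partial\Omega}.
$$

**Theorem 1.** *Let $n\ge2$, and let $N$ and $\tilde N$ satisfy (H). If $\Lambda_N=\Lambda_{\tilde N}$ for all sufficiently small data, then $A^{(j)}=\tilde A^{(j)}$ for $j=1,2,3$, and $q=\tilde q$, on $\overline\Omega\times\mathbb C$.*

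### Previous results

Bhattacharyya, Krupchyk, Sahoo and Uhlmann [1, Theorem 1.1] proved Theorem 1 for $n\ge3$, assuming that all Taylor coefficients in $z$ of $A^{(j)}$ and $\tilde A^{(j)}$ agree on $\partial\Omega$. They remark that boundary determination can remove this assumption. Their proof uses multi-parameter linearization, Carleman estimates, complex geometrical optics solutions, trace-free decompositions of tensors, and the inversion of generalized momentum ray transforms.

Agrawal, Bhattacharyya and Kumar [2, Theorem 1.3] treated $n\ge2$ and data on an arbitrary open part of the boundary, without the boundary assumption. Their coefficients are smooth in $x$ (they remark that $C^4$ suffices), so their theorem does not cover the Hölder coefficients of [1].

Their proof also starts from multi-parameter linearization. In [2, Lemma 3.1] they permute the solutions in the resulting integral identity, so that all derivatives fall on one solution. A density theorem of Agrawal, Jaiswal and Sahoo [3], proved with the Segal–Bargmann transform, then shows that a certain third-order operator annihilates the admissible biharmonic functions. They recover its coefficients using a Kelvin transform, corrected exponential solutions, lemmas on trace-free tensors, and Runge approximation.

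### What is new

The main contribution is the proof of Theorem 1, which is entirely contained in Section 2. It is simpler than those of [1] and [2] in three respects.

1. **There is no tensor analysis.** Polynomials of degree at most three are biharmonic, so each coefficient can be read off by evaluation at a point. This replaces the ray transforms of [1] and the local-to-global argument of [2]. It needs no derivatives of the coefficients.
2. **The solution map is never differentiated.** One small parameter and one Lipschitz estimate replace the holomorphic implicit function theorem and the induction on mixed derivatives.
3. **All test functions are explicit.** There are no correction terms and no high-frequency limits.

Some of the ideas are borrowed. Step 1 is a one-parameter form of higher-order linearization [8, 9, 10]. Step 2 is the permutation argument of [2, Lemma 3.1] condensed into one substitution, and as in [2] it is followed by a scalar density argument. Step 3 uses Calderón's exponentials [4].

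Section 3, which is not needed for Theorem 1, proves a partial data theorem for $\Delta^m$ with Hölder coefficients. This gives the polyharmonic extension left open in [2, Remark 1.5].

We use the classical Schauder theory of the linear Dirichlet problem [6, Theorem 2.19] in the following form.

**(S)** On a bounded open set with smooth boundary, $u\mapsto\big(\Delta^mu,(\partial_\nu^ju|_{\partial\Omega})_{j=0}^{m-1}\big)$ is an isomorphism

$$
C^{2m,\alpha}(\overline\Omega)\to C^{0,\alpha}(\overline\Omega)\times\prod_{j=0}^{m-1}C^{2m-j,\alpha}(\partial\Omega).
$$

## 2. Proof of Theorem 1

### Notation and the forward problem

Let $X=C^{4,\alpha}(\overline\Omega)$ and $Y=C^{0,\alpha}(\overline\Omega)$, normed so that $\|uv\|_Y\le\|u\|_Y\|v\|_Y$ and $\|u\|_Y\le\|u\|_X$. Let $\mathcal B=\{v\in X:\Delta^2v=0\}$. Let $G:Y\to X$ be the inverse of $\Delta^2$ with zero Dirichlet data, which is bounded by (S).

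Taylor expansion in $z$ gives

$$
N(u)=\sum_{k\ge1}u^kP_ku,\qquad
P_k=\sum_{j=1}^3\sum_{i_1,\dots,i_j}\frac{\partial_z^kA^{(j)}_{i_1\dots i_j}(x,0)}{k!}D^j_{i_1\dots i_j}+\frac{\partial_z^{k+1}q(x,0)}{(k+1)!}.
$$

Since the tensors are symmetric, the coefficients of the linear operators $P_k$ determine $A^{(j)}$ and $q$.

By Cauchy's estimates on $|z|=1$, the norms $\|P_k\|_{X\to Y}$ are bounded uniformly in $k$. Thus $u\mapsto u^kP_ku$ has Lipschitz constant at most $C(k+1)r^k$ on the ball $\|u\|_X\le r$. Summing over $k$ gives

$$
\|N(u)-N(u')\|_Y\le Cr\|u-u'\|_X\qquad\text{if }\ \|u\|_X,\|u'\|_X\le r\le\tfrac12. \tag{2}
$$

If $v\in\mathcal B$ has Dirichlet data $(f,g)$, then (1) reads $u=v-GN(u)$. Fix a small $r$ and let $\|v\|_X\le r/2$. By (2), the right side is a $\frac12$-contraction of the ball $\|u\|_X\le r$. Its fixed point is the small solution of (1). It satisfies $\|u\|_X\le2\|v\|_X$, so (2) gives

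$$
\|u-v\|_X\le C\|v\|_X^2. \tag{3}
$$

Now assume $\Lambda_N=\Lambda_{\tilde N}$. Let $k\ge1$, suppose that $P_l=\tilde P_l$ for all $l<k$, and write

$$
P=P_k-\tilde P_k=\sum_{|\beta|\le3}c_\beta(x)\partial^\beta .
$$

By induction on $k$, it suffices to prove that every $c_\beta$ vanishes.

### Step 1. An integral identity

Fix $h,v\in\mathcal B$. For small $\varepsilon>0$, let $u$ and $\tilde u$ be the small solutions for $N$ and $\tilde N$ with the Dirichlet data of $\varepsilon v$. By (3), both equal $\varepsilon v+O(\varepsilon^2)$ in $X$. By the series for $N-\tilde N$ and by (2), the difference $w=\tilde u-u$ satisfies, in $Y$,

$$
\begin{aligned}
\Delta^2w&=[N(u)-\tilde N(u)]+[\tilde N(u)-\tilde N(\tilde u)]\\
&=\varepsilon^{k+1}v^kPv+O(\varepsilon^{k+2})+O(\varepsilon\|w\|_X).
\end{aligned}
$$

Since $w=G\Delta^2w$, we get $\|w\|_X\le C\varepsilon^{k+1}+C\varepsilon\|w\|_X$. Hence $\|w\|_X=O(\varepsilon^{k+1})$, and

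$$
\Delta^2w=\varepsilon^{k+1}v^kPv+O(\varepsilon^{k+2}).
$$

Because $\Lambda_N=\Lambda_{\tilde N}$, we have $\partial_\nu^jw=0$ on $\partial\Omega$ for $0\le j\le3$. Differentiating tangentially shows that all derivatives of $w$ of order at most three vanish there. Green's formula therefore gives $\int_\Omega h\,\Delta^2w\,dx=0$. Dividing by $\varepsilon^{k+1}$ and letting $\varepsilon\to0$, we obtain

$$
\int_\Omega h\,v^k\,Pv\,dx=0\qquad\text{for all }h,v\in\mathcal B. \tag{4}
$$

### Step 2. A substitution

Given $a,p\in\mathcal B$, put $h=a-ktp$ and $v=a+tp$ in (4). The result is a polynomial identity in $t$. Since

$$
(a-ktp)(a+tp)^k=a^{k+1}+O(t^2),
$$

the coefficient of $t$ gives

$$
\int_\Omega a^{k+1}\,Pp\,dx=0\qquad\text{for all }a,p\in\mathcal B. \tag{5}
$$

### Step 3. Exponentials for $a$

Given $\xi\in\mathbb R^n$, choose $\eta\in\mathbb R^n$ with $\eta\cdot\xi=0$ and $|\eta|=|\xi|$. This is possible because $n\ge2$. For every $s\in\mathbb R$ the function

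$$
a=e^{(i\xi+\eta)\cdot x/k}+s\,e^{(i\xi-\eta)\cdot x}
$$

is harmonic. The coefficient of $s$ in $a^{k+1}$ is $(k+1)e^{2i\xi\cdot x}$. By (5), the Fourier transform of $\mathbf 1_\Omega Pp$ vanishes. Since $Pp$ is continuous, $Pp=0$ on $\overline\Omega$ for every $p\in\mathcal B$.

### Step 4. Polynomials for $p$

For $x_0\in\overline\Omega$ and $|\beta|\le3$, the polynomial $p(x)=(x-x_0)^\beta$ is biharmonic. Therefore

$$
0=(Pp)(x_0)=\beta!\,c_\beta(x_0).
$$

This proves Theorem 1. ∎

**Remark.** Steps 2–4 also prove the density theorem [1, Theorem 1.4]. Setting $v^{(1)}=v^{(2)}$ in its hypothesis gives (4) with $k=1$ and $P=2\sum A^{(j)}_{i_1\dots i_j}D^j_{i_1\dots i_j}+q$. Coefficients in $L^1(\Omega)$ suffice. Indeed, the finitely many functions $Px^\beta$, $|\beta|\le3$, vanish outside a common null set, and Step 4 applies at every $x_0$ outside that set.

## 3. An extension to polyharmonic operators and partial data

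With full data, Section 2 applies unchanged to $\Delta^m$ and perturbations of order $2m-1$. We now allow partial data as well.

Let $n\ge2$ and $m\ge2$. Let $\Omega$ be connected, and let $\Sigma\subset\partial\Omega$ be open and nonempty. Consider

$$
\Delta^mu+\sum_{|\beta|\le2m-1}b_\beta(x,u)\,\partial^\beta u=0,
$$

where each $z\mapsto b_\beta(\cdot,z)$ is entire with values in $C^{0,\alpha}(\overline\Omega)$ and vanishes at $z=0$. Let $\Lambda^\Sigma$ send small Dirichlet data $(\partial_\nu^ju)_{j=0}^{m-1}$, supported in $\Sigma$, to $(\partial_\nu^ju|_\Sigma)_{j=m}^{2m-1}$, where $u$ is the small solution.

**Theorem 2.** *The map $\Lambda^\Sigma$ determines every $b_\beta$ on $\overline\Omega\times\mathbb C$.*

Let $\mathcal B_\Sigma$ be the space of $v\in C^{2m,\alpha}(\overline\Omega)$ with $\Delta^mv=0$ and Dirichlet data supported in $\Sigma$. The following lemma replaces the exponentials and the polynomials.

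**Lemma 3.**

*(a) If $F\in C(\overline\Omega)$ and $\int_\Omega Fv^2\,dx=0$ for all $v\in\mathcal B_\Sigma$, then $F=0$.*

*(b) Let $x_0\in\Omega$, and let $Q$ be a constant-coefficient differential operator of order at most $2m-1$. If $(Qv)(x_0)=0$ for all $v\in\mathcal B_\Sigma$, then $Q=0$.*

The harmonic analogue of (a) is due to Dos Santos Ferreira, Kenig, Sjöstrand and Uhlmann [5]. The case $m=2$ with smooth $F$ is in [3]. Like those papers, we use Green functions of a larger domain. We replace their Segal–Bargmann argument by a moment estimate, followed by a device from Helgason's proof of his support theorem [7, Chapter I, §2].

*Proof.* Push a small piece of $\Sigma$ outward. This gives a bounded, connected, smooth domain $\Omega'\supset\Omega$ with $\partial\Omega\setminus\partial\Omega'$ relatively compact in $\Sigma$, and an open ball $W\subset\Omega'\setminus\overline\Omega$.

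Let $E$ be real analytic on $\mathbb R^n\setminus\{0\}$, with $\Delta^mE=0$ there. For $y\in\Omega'$ put

$$
v_y(x)=E(x-y)+R(x,y),
$$

where $\Delta_x^mR=0$ in $\Omega'$ and $R$ is chosen so that $v_y$ has zero Dirichlet data on $\partial\Omega'$. The Dirichlet data of $E(\cdot-y)$ depend analytically on $y\in\Omega'$. By (S), so does $R(\cdot,y)\in C^{2m,\alpha}(\overline{\Omega'})$. For $y\in W$ we have $v_y|_\Omega\in\mathcal B_\Sigma$.

*Part (b).* Take for $E$ the standard radial fundamental solution of $\Delta^m$. Its distributional derivatives of order at most $2m-1$ are locally integrable. The identity

$$
(QE)(x_0-y)=-(Q_xR)(x_0,y)
$$

holds for $y\in W$, and hence on the connected set $\Omega'\setminus\{x_0\}$ by analyticity. So the locally integrable distribution $QE$ is smooth near $0$. Then $Q\delta=\Delta^mQE$ is smooth near $0$, which forces $Q=0$.

*Part (a).* Take $E(x)=|x|^{2-n}$, or $E(x)=\log|x|$ if $n=2$. Then $R$ is harmonic in $y$, because $\Delta_yR(\cdot,y)$ solves the Dirichlet problem with zero data.

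Extend $F$ by zero and suppose that $K=\operatorname{supp}F$ is nonempty. Let $U$ be the component of $\Omega'\setminus K$ containing $W$. By analyticity in $y$,

$$
\int F\,v_y^2\,dx=0\qquad(y\in U). \tag{6}
$$

Since $\Omega'$ is connected and meets $K$, there is a point $x_*\in K\cap\Omega'\cap\partial U$. Take $y_0\in U$ close to $x_*$, so that $r=\operatorname{dist}(y_0,K)>0$ is small. Then $B(y_0,r/2)\subset U$. Let $y$ lie in this ball. We apply $\Delta_y^l$, $l\ge1$, to (6), writing $v_y^2=E^2+(2E+R)R$.

For the first term, direct computation gives

$$
\Delta^l(E^2)=\kappa_l|x|^{4-2n-2l},\qquad \kappa_1\ge2,\qquad \kappa_{l+1}=(2l+2n-4)(2l+n-2)\kappa_l .
$$

In particular $\kappa_l\ge(l!)^2$.

For the second term, recall that harmonic functions satisfy

$$
\Delta^l(\phi_1\phi_2)=2^l\,\nabla^l\phi_1\cdot\nabla^l\phi_2,\qquad
|\nabla^l\phi(y)|\le l!\,(C_n/d)^l\sup_{B(y,d)}|\phi|,
$$

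where $\nabla^l$ is the full array of derivatives of order $l$. Apply the estimate in the variable $y$ to $2E+R$ with $d=r/4$, and to $R$ with a fixed $d$ depending only on $x_*$ and $\Omega'$. Uniformly for $x\in K$, this gives

$$
\big|\Delta_y^l\big((2E+R)R\big)\big|\le M\,(l!)^2(C/r)^l .
$$

Here $M$ is independent of $l$, and $C$ is independent of $l$, $y$ and $y_0$. Put $\rho=\sqrt{r/C}$, and fix $y_0$ so close to $x_*$ that $\rho>r$. Then (6) yields

$$
\Big|\int F(x)\,|x-y|^{4-2n-2l}\,dx\Big|\le M\rho^{-2l}\qquad(l\ge1).
$$

These integrals are the moments of a compactly supported measure $\mu$ on $(0,\infty)$, namely the image of $F(x)|x-y|^{4-2n}dx$ under $x\mapsto|x-y|^{-2}$. The power series of $\hat\mu$ shows that it has exponential type at most $\rho^{-2}$. It is also bounded on $\mathbb R$. By the Paley–Wiener theorem, $\operatorname{supp}\mu\subset(0,\rho^{-2}]$. Consequently

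$$
\int F(x)\,\psi(|x-y|^2)\,dx=0 \tag{7}
$$

for all $y\in B(y_0,r/2)$ and all $\psi\in C^\infty(\mathbb R)$ that vanish on $[\rho^2,\infty)$.

Every such $\psi$ is the derivative of another one. Differentiating (7) in the $j$th coordinate of $y$ therefore shows that (7) also holds with $x_jF$ in place of $F$. By induction it holds for every polynomial multiple of $F$. The Weierstrass theorem gives $F(x)\psi(|x-y_0|^2)=0$ for every such $\psi$. Thus $F=0$ on $B(y_0,\rho)$, contradicting $\operatorname{dist}(y_0,K)=r<\rho$. ∎

*Proof of Theorem 2.* Repeat Section 2 through Step 2, with $\Delta^m$, $C^{2m,\alpha}(\overline\Omega)$ and $\mathcal B_\Sigma$ in place of $\Delta^2$, $X$ and $\mathcal B$. The operator $P$ now has order at most $2m-1$.

Only Green's formula needs comment. Each boundary term contains a derivative of $h$ and a derivative of $w$ whose orders add up to $2m-1$. On $\Sigma$, the derivative of $w$ vanishes. Off $\Sigma$, one of the two factors has order at most $m-1$, and that factor vanishes. So (5) holds for all $a,p\in\mathcal B_\Sigma$.

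Put $a=p+sv$ in (5). The coefficient of $s^2$ gives

$$
\int_\Omega v^2\,p^{k-1}Pp\,dx=0\qquad\text{for all }v,p\in\mathcal B_\Sigma.
$$

By Lemma 3(a), $p^{k-1}Pp=0$. Hence $Pp=0$ on $\operatorname{supp}p$ by continuity, and trivially $Pp=0$ elsewhere. For each $x_0\in\Omega$, apply Lemma 3(b) to $Q=\sum_\beta c_\beta(x_0)\partial^\beta$. All coefficients of $P$ vanish, which completes the induction on $k$. ∎
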